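\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{The pluri-fine topology is locally quasiconvex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle
\footnotetext{2020 Mathematics Subject Classification 32U15, 31C40, 32U25}

\begin{abstract}
We show that for every $C>\pi/2$ the pluri-fine topology on $\CC^n$ has a base of open sets $V$ whose inner metric is at most $C$ times the Euclidean metric. In every dimension this fails for $C<\pi/2$. The result sharpens the local connectedness theorem of El Marzguioui and Wiegerinck.
\end{abstract}

\section{Introduction}

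The plurisubharmonic functions on an open set $\Omega\subset\CC^n$ generate a topology, called the pluri-fine topology. For $n=1$ it is the fine topology of H.~Cartan, whose local connectedness is due to Fuglede \cite{Fu}. El Marzguioui and Wiegerinck \cite{EW1} proved local connectedness for all $n$, answering a question of Fuglede.

In \cite{EW2} the same authors obtained a more precise result. If $U$ is pluri-finely open and $a\in U$, then the fine components of $a$ in the sections of $U$ by complex lines through $a$ together form a pluri-fine neighbourhood of $a$. Their proof gives polygonal paths in these sections, and they deduced that a pluripolar set cannot disconnect a pluri-fine domain. See also the survey \cite{Wi}. These are the strongest earlier results on pluri-fine connectedness that we know of. They give no bound for the length of the paths.

For the fine topology in the plane, Lyons \cite{Ly} showed that two points of a suitable \emph{smaller} fine neighbourhood of $a$ can be joined by a short polygonal path in $U$. Paths in the fine topologies of nonlinear potential theory are studied in \cite{AL,HKM}. Here we ask for neighbourhoods which themselves contain short paths between all their points.

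For $V\subset\CC^n$ let $d_V(x,y)$ be the infimum of the lengths of the polygonal paths in $V$, with finitely many sides, that join $x$ to $y$. It is $+\infty$ if there is no such path. We call $V$ \emph{$C$-quasiconvex} if $d_V(x,y)\le C|x-y|$ for all $x,y\in V$. Hausdorff measure of dimension $s$ is denoted by $\mathcal H^s$.

\begin{theorem}\label{main}
Let $C>\pi/2$. The pluri-fine topology on an open set $\Omega\subset\CC^n$ has a base of $C$-quasiconvex sets. More precisely, if $U$ is pluri-finely open and $a\in U$, there is a pluri-finely open set $V$, with $a\in V\subset U$, such that $V\setminus P$ is $C$-quasiconvex for every set $P$ with $\mathcal H^{2n-1}(P)=0$.
\end{theorem}

Segments are pluri-finely connected, so Theorem \ref{main} contains the theorem of \cite{EW1}. It also improves the non-separation theorem of \cite{EW2}.

\begin{corollary}\label{cor}
Let $U\subset\CC^n$ be pluri-finely open and pluri-finely connected. If $\mathcal H^{2n-1}(P)=0$, then $U\setminus P$ is polygonally connected and pluri-finely connected.
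\end{corollary}

Pluripolar sets have Hausdorff dimension at most $2n-2$, and a real hyperplane shows that $2n-1$ cannot be increased. The constant in Theorem \ref{main} is optimal as well.

\begin{theorem}\label{sharp}
For every $n\ge1$ there is a pluri-finely open set $U\subset\CC^n$ containing $0$ such that no pluri-fine neighbourhood $V\subset U$ of $0$ is $C$-quasiconvex with $C<\pi/2$.
\end{theorem}

We do not decide the borderline case $C=\pi/2$.

The set $V$ is obtained from a ball by drilling out thin round tubes at a sequence of scales. The number $\pi/2$ is the cost of going round one tube. Tubes suffice because the points that must be removed at a given scale lie locally near a complex hyperplane. This comes from a fact about Lelong numbers of the kind studied by Coman and Truong \cite{CT}, combined with a compactness argument in the spirit of the quantitative stratification of Cheeger and Naber \cite{CN}. Theorem \ref{sharp} is an application of Gromov's argument on the distortion of a shortest loop \cite[Chapter 1]{Gr}; see also \cite{KS} and \cite[Proposition 3]{BSZ}.

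\section{Preliminaries}

We identify $\CC^n$ with $\RR^N$, $N=2n$. Unqualified topological terms refer to the Euclidean topology. For $D\subset\RR^N$ put
\[
D^{(r)}=\{x:\dist(x,D)<r\},\qquad \delta_D(x)=\dist(x,\RR^N\setminus D).
\]
An open set $D$ is \emph{$(C,R)$-quasiconvex} if $d_D(x,y)\le C|x-y|$ for all $x,y\in D$ with $|x-y|<R$. In an open set, $d_D$ may equally be computed with rectifiable paths, and it is unchanged by the removal of a closed submanifold of codimension two.

The first result was stated in \cite{BT} and proved in \cite[Lemma 3.1]{EW1}.

\begin{theorem}\label{base}
The sets $\{z\in B(a,r):\varphi(z)>0\}$, where $\varphi\in PSH(B(a,r))$ and $\varphi(a)>0$, form a base of pluri-finely open neighbourhoods of $a$.
\end{theorem}

For the following classical facts see \cite[Section 5.4]{Ra} and, for (c), \cite{Fu} or \cite[Section 2]{Wi}.

\begin{lemma}\label{plane}
Let $u$ be subharmonic near $0\in\CC$, with $u(0)>t$.
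\begin{itemize}
\item[(a)] For almost every $\vartheta$, $u(re^{i\vartheta})\to u(0)$ as $r\to0$.
\item[(b)] There are arbitrarily small circles about $0$ on which $u>t$.
\item[(c)] Segments in $\CC$ are finely connected. Hence segments in $\CC^n$ are pluri-finely connected.
\end{itemize}
\end{lemma}

Let $\varphi$ be plurisubharmonic and constant on no ball. Then
$M(x,r)=\max_{\overline B(x,r)}\varphi$ is a strictly increasing convex function of $\log r$. Let $\nu(x,r)$ be its left derivative with respect to $\log r$. This is positive and nondecreasing in $r$, and
\begin{equation}\label{conv}
\nu(x,s)\log\frac rs\le M(x,r)-M(x,s)\le\nu(x,r)\log\frac rs\qquad(0<s\le r).
\end{equation}

Let $\mathcal H_\infty(E)$ be the infimum of $\sum b_i^{N-1}$ over all countable covers of $E$ by open balls of radii $b_i$. We need a form of Cartan's lemma.

\begin{lemma}\label{cartan}
Let $u\le0$ be subharmonic on $B(0,12)\subset\RR^N$, with $\max_{\overline B(0,4)}u=-1$. Then $\mathcal H_\infty(\{u\le-t\}\cap B(0,2))\le c/t$ for all $t>0$, where $c=c(N)$.
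\end{lemma}

\begin{proof}
The mean value inequality at a point of $\overline B(0,4)$ where $u=-1$ bounds $u$ in $L^1(B(0,7/2))$. So the restriction $\mu$ of its Riesz measure to $B(0,3)$ has mass at most $c$, and the Riesz decomposition gives
\[
u(z)\ge-c-c\int|z-w|^{3/2-N}\,d\mu(w),\qquad z\in B(0,2).
\]
If $\mu(B(z,b))\le\lambda b^{N-1}$ for all $b>0$, it follows that $u(z)\ge-c_1(1+\lambda)$. By the Vitali covering lemma, the remaining points form a set with $\mathcal H_\infty\le c/\lambda$. For $t\ge3c_1$ take $\lambda=t/(3c_1)$. For smaller $t$ the estimate is trivial.
\end{proof}

The next lemma belongs to the circle of results in \cite{CT}. We include a direct proof.

\begin{lemma}\label{lelong}
Let $u\not\equiv-\infty$ be plurisubharmonic on $\CC^n$, with $u\le\log^+|z|$. Let $z_0,\dots,z_n$ be affinely independent over $\CC$, and let $\gamma>0$. If $u(z)\le\gamma\log|z-z_i|+O(1)$ near each $z_i$, then $\gamma\le n/(n+1)$.
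\end{lemma}

\begin{proof}
The function
$\log|\sum\zeta_i|+u(\sum\zeta_iz_i/\sum\zeta_i)$
is at most $\log|\zeta|+O(1)$, so it extends to a plurisubharmonic function on $\CC^{n+1}$. Let $\Psi(t)$ be its maximum on the polydisc $\{|\zeta_i|\le e^{t_i},\ 0\le i\le n\}$. Then $\Psi$ is finite and convex, and $\Psi(s,\dots,s)=\Psi(0)+s$.

Let $t^{i}$ have $i$-th coordinate $0$ and all other coordinates $-T$. On the distinguished boundary of the corresponding polydisc, the argument of $u$ is within $O(e^{-T})$ of $z_i$. Hence $\Psi(t^{i})\le-\gamma T+O(1)$ as $T\to\infty$. Convexity at the mean of the $t^{i}$ gives $\Psi(0)-nT/(n+1)\le-\gamma T+O(1)$.
\end{proof}

Finally, call an open set $D$ with smooth boundary \emph{$\varrho$-regular} if every point of $\partial D$ lies on the boundaries of two open balls of radius $\varrho$, one inside $D$ and one disjoint from $D$. Then $\delta_D$ is smooth on $\{0<\delta_D<\varrho/2\}$, with Hessian of norm at most $2/\varrho$. For $0<b<\varrho/2$ it follows that
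\begin{equation}\label{retr}
x\longmapsto x+(b-\delta_D(x))^+\,\nabla\delta_D(x)
\end{equation}
is a retraction of $D$ onto $\{\delta_D\ge b\}$. It moves points by at most $b$ and multiplies lengths of paths by at most $1+2b/\varrho$.

\section{Proof of Theorem \ref{main}}

\subsection{Drilling tubes}

This subsection is purely geometric. A family of real $C^\infty$ functions on $\RR^N$ is \emph{tame} if the derivatives of each order, including order zero, are uniformly bounded, and $|f|+|\nabla f|$ has a uniform positive lower bound. By Taylor's formula the sets $\{f>0\}$ are then $\varrho$-regular with a common $\varrho>0$. A \emph{$(C,R)$-family} is a tame family for which all these sets are $(C,R)$-quasiconvex.

\begin{lemma}\label{limit}
If $f$ is a limit in $C^\infty_{\rm loc}$ of members $f_j$ of a $(C,R)$-family, then $\{f>0\}$ is $(C,R)$-quasiconvex.
\end{lemma}

\begin{proof}
Let $x,y\in\{f>0\}$, $|x-y|<R$. For large $j$, join them in $\{f_j>0\}$ by a path of length at most $C|x-y|+1/j$. For small $\lambda>0$ the map $\Phi=\mathrm{id}+\lambda\nabla f$ has Lipschitz constant $1+O(\lambda)$, and $f\circ\Phi\ge f+\lambda|\nabla f|^2/2$. The right side is positive on $\{f\ge0\}$, so $\Phi$ maps the $j$-th path into $\{f>0\}$ when $j$ is large. Add the segments $[x,\Phi(x)]$ and $[\Phi(y),y]$, and let $j\to\infty$ and then $\lambda\to0$.
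\end{proof}

Fix a compact submanifold $Y\subset B(0,2)$ of codimension two that contains the closed unit ball of $\RR^{N-2}$. We take for $Y$ the boundary of a smooth convex body in $\RR^{N-1}$, so that it has a smooth orthonormal normal frame $e_1,e_2$. For $N=2$ it consists of two points, and gradients along $Y$ are zero. A set $Z$ is \emph{admissible} if it is a union of congruent copies of $Y$ at mutual distances at least $1$.

\begin{lemma}\label{drill}
Let $\mathcal G$ be a $(C,R)$-family with $C\ge\pi/2$, and let $0<\beta<R$. There are $\tau>0$ and a $(C+\beta,R-\beta)$-family $\mathcal G'$ such that, for every $f\in\mathcal G$ and every admissible $Z$, some $F\in\mathcal G'$ satisfies
\begin{equation}\label{incl}
\{f>0\}\setminus Z^{(1)}\subset\{F>0\}\subset\{f>0\}^{(\beta)}\setminus Z^{(\tau)}.
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof are independent of $f$, $Z$ and $\tau$.

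\emph{Step 1: making the boundary transversal to $Z$.} Let $b>0$ be small. Consider the closure in $C^\infty_{\rm loc}$ of the set of all $f\circ I$, with $f\in\mathcal G$ and $I$ an isometry. It is compact and tame. For each member $f$ of it, the transversality theorem gives a vector $w$, $|w|<b$, such that $|f(v+w)|+|\nabla_vf(v+w)|>0$ for all $v\in Y$. Here $\nabla_v$ is the gradient along $Y$. By compactness, the vectors can be chosen so that these expressions have a common lower bound $\kappa>0$.

Let $\psi$ be a fixed smooth function supported in $Y^{(1/3)}$ and equal to $1$ near $Y$. Write $Z=\bigcup I_i(Y)$, let $w_i$ be the vector chosen for $f\circ I_i$, and put
\[
\Phi(x)=x+\sum_i\psi(I_i^{-1}x)\,dI_i(w_i),\qquad f_1=f\circ\Phi .
\]
For small $b$, $\Phi$ is a $(1+O(b))$-bi-Lipschitz diffeomorphism that moves points by $O(b)$. Fix $b$ so that the functions $f_1$ form a $(C+\beta/2,R-\beta/2)$-family and $\{f_1>0\}\subset\{f>0\}^{(\beta/2)}$. We have $f_1=f$ outside $Z^{(1/3)}$, and $|f_1|+|\nabla_vf_1|\ge\kappa$ on $Z$.

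\emph{Step 2: definition of $F$.} Use tubular coordinates $x=v+u_1e_1(v)+u_2e_2(v)$, with $v\in Z$ and $u\in\RR^2$, on a fixed tube $|u|\le t_0<1/3$. Thus $|u|=\dist(x,Z)$. For small $\tau>0$ choose a smooth function $\chi_\tau:[0,\infty)\to[0,1]$ with
\begin{equation}\label{chi}
\chi_\tau=0\text{ on }[0,\tau^{1/2}],\qquad \chi_\tau=1\text{ on }[\tau^{1/4},\infty),\qquad s|\chi_\tau'(s)|\le\frac{c}{|\log\tau|}.
\end{equation}
Put $g(u,v)=f_1(\chi_\tau(|u|)u,v)$ in the tube and $g=f_1$ outside it. This turns the boundary slowly, on a logarithmic scale, until it is perpendicular to $Z$.

Let $\eta$ be smooth and nondecreasing, with $\eta(s)=s$ for $s\le t_0/2$ and $\eta$ constant for $s\ge3t_0/4$. Put
\[
q(x)=\sqrt{\eta(\dist(x,Z))^2+\tau^2}-2\tau .
\]
Let $m(a,b)=\frac12(a+b-\vartheta(a-b))$, where $\vartheta$ is smooth, even and convex, and $\vartheta(s)=|s|$ for $|s|\ge1$. Then $m$ is concave and $\min(a,b)-\frac12\le m(a,b)\le\min(a,b)$. Define
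\[
F=\tau^2\,m(g/\tau^2,\,q/\tau^2).
\]
For small $\tau$ the inclusions \eqref{incl} hold.

We claim that there is $c_0>0$ such that, for all small $\tau$,
\begin{equation}\label{grad}
|\nabla F|\le1/c_0\ \text{ everywhere},\qquad |\nabla F|\ge c_0\ \text{ where }-\tau/2\le F\le c_0 .
\end{equation}
We have $\nabla F=\alpha\nabla g+(1-\alpha)\nabla q$ with $0\le\alpha\le1$, which gives the upper bound. Fix $0<t_1<t_0/2$ such that $|f_1|+|\nabla_vf_1|\ge\kappa/2$ for $|u|\le t_1$. The same inequality then holds for $g$. Take $c_0$ small and then $\tau$ small, and consider a point where $-\tau/2\le F\le c_0$. There $\alpha>0$ implies $|g|\le2c_0$, and $\alpha<1$ implies $q\le2c_0$.

If the distance from this point to $Z$ exceeds $t_1$, then $\alpha=1$ and $g=f_1$ nearby, so tameness gives the lower bound. Otherwise $\tau\le|u|\le t_1$, since $q\ge F\ge-\tau/2$. Hence
\[
|\nabla_vF|=\alpha|\nabla_vg|\ge\frac{\alpha\kappa}4,\qquad
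\frac{\partial F}{\partial|u|}\ge\frac{1-\alpha}2-c\alpha .
\]
Whatever $\alpha$ is, one of these is at least a fixed positive constant. This proves \eqref{grad}. In particular, for each fixed small $\tau$, the functions $F$ form a tame family.

\emph{Step 3: quasiconvexity.} We show that this is a $(C+\beta,R-\beta)$-family when $\tau$ is small. Suppose not. Then there are $\tau_j\to0$, corresponding $f_{1,j},Z_j,g_j,q_j,F_j$, and points $x_j,y_j\in\{F_j>0\}$ with $0<d_j=|x_j-y_j|<R-\beta$, whose inner distance in $\{F_j>0\}$ exceeds $(C+\beta)d_j$. We pass to subsequences freely.

The functions $G_j(z)=F_j(x_j+d_jz)/d_j$ are uniformly Lipschitz. The numbers $G_j(0)$ are bounded, since $[x_j,y_j]\not\subset\{F_j>0\}$. So $G_j\to G$ locally uniformly, and $d_j\to d\in[0,R-\beta]$. It suffices to prove
\begin{equation}\label{goal}
d_{\{G>0\}}(p,p')\le(C+\beta/2)|p-p'|
\end{equation}
for all $p,p'\in\{G>0\}$ with $d\,|p-p'|<R-\beta/2$. Indeed, let $\lambda>0$ be small. By \eqref{grad}, gradient curves of $G_j$ of length at most $\lambda/c_0$ lead from $0$ and from $(y_j-x_j)/d_j$ to points where $G_j\ge\lambda$. These points converge to points $p,p'$ to which \eqref{goal} applies. A fixed path in $\{G>0\}$, together with a neighbourhood of it, lies in $\{G_j>0\}$ for large $j$. We get $C+\beta\le2\lambda/c_0+(C+\beta/2)(1+2\lambda/c_0)$, which is false for small $\lambda$.

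Suppose first that $d>0$. Then $f_{1,j}(x_j+\cdot)$ converges to some $f_\infty$, and $Z_j-x_j$ converges locally to an admissible, possibly empty, set $Z_\infty$. We have $\{G>0\}=d^{-1}(\{f_\infty>0\}\setminus Z_\infty)$. So \eqref{goal} follows from Lemma \ref{limit}.

Now let $d=0$. We first check that
\begin{equation}\label{lin}
\frac{g_j(x_j+d_jz)-g_j(x_j)}{d_j}\quad\text{converges locally uniformly to a linear function.}
\end{equation}
This is clear if $\dist(x_j,Z_j)\ge t_0/2$. Otherwise write $x_j=(u_j,v_j)$. The functions $f_{1,j}$ and the coordinate maps are bounded in $C^2$. So it suffices to show that the maps $w\mapsto(H_j(u_j+d_jw)-H_j(u_j))/d_j$ have a linear limit, where $H_j(u)=\chi_{\tau_j}(|u|)u$. Their differentials are $\chi_{\tau_j}(|u_j+d_jw|)\,\mathrm{id}+o(1)$, and by \eqref{chi}
\[
\bigl|\chi_{\tau_j}(|u_j+d_jw|)-\chi_{\tau_j}(|u_j|+d_j)\bigr|
\le\frac c{|\log\tau_j|}\Bigl|\log\frac{|u_j+d_jw|}{|u_j|+d_j}\Bigr| .
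\]
We may assume that $u_j/d_j$ converges or tends to infinity. The right side then tends to $0$ for all $w$ with at most one exception. Thus the differentials converge boundedly, almost everywhere, to a constant, which proves \eqref{lin}. There remain two cases.

If $\dist(x_j,Z_j)/d_j\to\infty$, then \eqref{lin} also holds for $q_j$, whose Hessian is $O(1+1/\dist(\cdot,Z_j))$. Since $m$ is concave and Lipschitz, $G_j$ differs by $o(1)$ from a concave function. So $\{G>0\}$ is convex, and \eqref{goal} holds.

If $\dist(x_j,Z_j)=O(d_j)$, then $(Z_j-x_j)/d_j$ converges to an affine subspace $\Pi$ of codimension two. As $q_j(x_j)>0$, we also have $\tau_j/d_j\to\rho\in[0,\infty)$. By \eqref{lin},
\[
\{G>0\}=\{\ell>0\}\cap\{\dist(\cdot,\Pi)>\sqrt3\,\rho\},
\]
where $\ell$ is affine or identically $+\infty$. If $\rho=0$ this set is $1$-quasiconvex. If $\rho>0$, then $d_j=o(\tau_j^{1/2})$, so by \eqref{chi} the function $\ell$ is constant on the planes orthogonal to $\Pi$. The set is then the orthogonal product of a convex set with the exterior of a closed disc. Both factors are $\pi/2$-quasiconvex, and hence so is the product. Since $C\ge\pi/2$, \eqref{goal} holds in this case too.
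\end{proof}

\begin{lemma}\label{geom}
Let $C>\pi/2$ and $R\ge1$. There are $\varrho_0,\varrho_1,\theta>0$, depending only on $N,C,R$, with the following property. Let $D$ be $\varrho_0$-regular. Let $S\subset\RR^N$, and suppose that through each $p\in S$ there is an affine subspace $\Pi_p$ of real codimension two with $S\cap B(p,1)\subset\Pi_p^{(\theta)}$. Then there is a $\varrho_1$-regular, $(C,R)$-quasiconvex open set $D'$ such that
\[
\{\delta_{D\setminus S}>3\}\subset D'\subset D\setminus S .
\]
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be a fixed radial mollifier supported in $B(0,1)$, and put $f_0=\min(\delta_D,5)*\zeta-2$. The derivatives of $f_0$ have bounds independent of $D$, and
\begin{equation}\label{f0}
\{\delta_D>3\}\subset\{f_0>0\}\subset\{\delta_D>1\}.
\end{equation}
We show that these functions form a $(\pi/2,R+1)$-family if $\varrho_0$ is large. A point where $|f_0|\le1/2$ is within distance $4$ of some $p\in\partial D$. If $e$ is the inner normal at $p$, the two tangent balls give
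\[
\bigl|\delta_D(y)-\langle y-p,e\rangle^+\bigr|\le|y-p|^2/\varrho_0 .
\]
So on $B(p,2R+10)$ the function $f_0$ is as close as we please, in $C^1$, to $g_0(\langle y-p,e\rangle)$, where $g_0$ is nondecreasing and $g_0(s)=s-2$ for $1\le s\le4$. This gives tameness. It also shows that, in the cylinder about $p$ with axis $e$ and with radius and half-height $R+5$, the set $\{f_0>0\}$ is the region above a $1$-Lipschitz graph. This region is $\sqrt2$-quasiconvex. A segment of length less than $R+1$ that contains a zero of $f_0$ lies in such a cylinder, so the assertion follows. Fix $\varrho_0$ accordingly.

Let $\{p_i\}$ be a maximal subset of $S$ with mutual distances at least $1$. Choose a copy $Y_i\subset B(p_i,2)$ of $Y$ that contains $\Pi_{p_i}\cap\overline B(p_i,1)$. The $p_i$ can be divided into $J=J(N)$ classes, in each of which mutual distances are at least $5$. Let $Z_l$ be the union of the $Y_i$ in the $l$-th class. These sets are admissible, $Z_l^{(1)}\subset S^{(3)}$, and $S\subset\bigcup_lZ_l^{(\theta)}$.

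Apply Lemma \ref{drill} $J$ times, starting with the family of all $f_0$. At the $l$-th step use a number $\beta_l$ with
\[
\beta_l\le\min(1,C-\pi/2)/J,\qquad \beta_l\le\tau_i/(2J)\quad(i<l),
\]
where $\tau_i$ is the number produced at the $i$-th step. The successive families and the numbers $\tau_l$ do not depend on $D$, $S$ or $\theta$. The last family is a $(C,R)$-family, and it determines $\varrho_1$. Put $\theta=\frac12\min_l\tau_l$.

Starting from $f_0$ and using $Z_l$ at the $l$-th step, we arrive at a set $D'=\{F>0\}$. By \eqref{incl} it contains $\{f_0>0\}\setminus S^{(3)}$, lies in $\{f_0>0\}^{(1)}$, and misses each $Z_l^{(\tau_l/2)}$. Together with \eqref{f0}, this proves the lemma.
\end{proof}

\subsection{Construction of the neighbourhood}

Put $\gamma=(n+2)/(n+3)$. The next lemma supplies the sets $S$.

\begin{lemma}\label{flat}
For every $\theta>0$ there is $\sigma_0=\sigma_0(n,\theta)\in(0,1)$ with the following property. Let $0<\sigma\le\sigma_0$ and $r>0$. Let $\varphi$ be plurisubharmonic, and constant on no ball, in an open set containing $\overline B(x,r)$ for all $x\in S$. Suppose that
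\[
\nu(x,\sigma^2r)\ge\gamma\,\nu(x,r)\qquad(x\in S).
\]
Then through each $p\in S$ there is a complex hyperplane $\Pi$ with $S\cap B(p,\sigma r)\subset\Pi^{(\theta\sigma r)}$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $\sigma\to0$, and rescale them so that $\sigma r=1$. In each, choose $z_0=p$ and $z_1,\dots,z_n\in S\cap B(p,1)$, each at distance at least $\theta$ from the complex affine span of its predecessors. Then $|\det(z_1-z_0,\dots,z_n-z_0)|\ge\theta^n$. This inequality survives relabelling, so we may assume that $\nu(z_0,r)$ is the least of the $\nu(z_i,r)$. Translate $z_0$ to $0$ and put
\[
u=\frac{\varphi-M(0,1)}{\nu(0,r)} .
\]
Then $\max_{\overline B(0,1)}u=0$. By \eqref{conv}, $u\le\log^+|z|$ on $B(0,1/\sigma)$. Since $|z_i|\le2$ and $\nu(z_i,\sigma)\ge\gamma\nu(0,r)$, \eqref{conv} also gives
\[
u(z)\le\log3+\gamma\log\max(|z-z_i|,\sigma),\qquad z\in B(z_i,1).
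\]
Along a subsequence the points $z_i$ converge to affinely independent points, and the functions $u$ converge in $L^1_{\rm loc}(\CC^n)$ to a plurisubharmonic function $\not\equiv-\infty$ (see \cite[Section 3.2]{Ho}). The inequalities pass to the limit. As $\gamma>n/(n+1)$, this contradicts Lemma \ref{lelong}.
\end{proof}

Let $U$ and $a$ be as in Theorem \ref{main}, with $a=0$. Take $\varphi$ as in Theorem \ref{base}, with $\{\varphi>0\}\subset U$. Replace it by $\max(\varphi,0)+|z|^2-\varphi(0)/2$, restricted to a small ball on which $|z|^2<\varphi(0)/2$. After a dilation and multiplication by a constant, we may assume that $\varphi$ is plurisubharmonic on $B(0,2)$ and constant on no ball, and that
\[
|\varphi|\le1,\qquad\varphi(0)>0,\qquad\{\varphi>0\}\subset U .
\]
By \eqref{conv},
\begin{equation}\label{small}
\nu(x,r)\le\frac2{\log(1/r)}\qquad(|x|<1,\ r<1).
\end{equation}

We choose the parameters in the following order.
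\begin{enumerate}
\item Let $0<\eps<1/4$ be so small that $(1+\eps)^2C_0+8\eps\le C$, where $C_0=\pi/2+\eps<2$.
\item Let $\Lambda\ge e^{12}$ be large, depending only on $n$ and $\eps$. It is specified in Lemma \ref{random}. Put $R=4\Lambda/\eps$.
\item Let $\varrho_0,\varrho_1,\theta$ be given by Lemma \ref{geom} for $C_0$ and $R$. Put $\varrho=\max(\varrho_0,2R)$.
\item Let $\sigma\le\sigma_0(n,\theta)$ be the reciprocal of an integer, with $16\Lambda\sigma\le1$ and $\min(1/\sigma,\varrho_1/\sigma^2)\ge\varrho$. Put $L=\log(1/\sigma)$ and $A=2(n+3)L\ge8L$.
\item Let $0<r_0<1/2$ satisfy $2(A+2L)/\log(1/r_0)<\varphi(0)$.
\end{enumerate}
The scales we use are
\[
r_k=\sigma^{2k}r_0,\qquad s_k=\sigma r_k,\qquad h_k=\Lambda s_k\le r_k/16 .
\]

We construct decreasing open sets $D_k$ such that $D_k$ is $\varrho s_k$-regular and
\begin{equation}\label{inv}
M(x,r_k)\ge A\,\nu(x,r_k)\qquad(x\in D_k).
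\end{equation}
The ball $D_0=B(0,r_0)$ has these properties, since $M(x,r_0)\ge\varphi(0)$ on it. Given $D_k$, put
\[
S_k=\{x\in D_k: M(x,r_{k+1})<A\,\nu(x,r_{k+1})\}.
\]
On $D_k$ we have $M(x,r_{k+1})\ge(A-2L)\nu(x,r_k)=\gamma A\,\nu(x,r_k)$, by \eqref{conv} and \eqref{inv}. Hence $\nu(x,r_{k+1})\ge\gamma\nu(x,r_k)$ on $S_k$. By Lemma \ref{flat} we may apply Lemma \ref{geom}, with $s_k$ as the unit of length. We obtain an open set $D_{k+1}$ such that
\begin{gather}
\{\delta_{D_k\setminus S_k}>3s_k\}\subset D_{k+1}\subset D_k\setminus S_k,\label{nest}\\
D_{k+1}\text{ is $(C_0,Rs_k)$-quasiconvex.}\label{qc}
\end{gather}
It is $\varrho_1s_k$-regular, hence $\varrho s_{k+1}$-regular. It satisfies \eqref{inv} because it misses $S_k$.

Now define
\begin{gather*}
T_j=\{y:\dist(y,S_j)\le4s_j\},\qquad E_k=(D_k\cap\{\varphi\le0\})\cup\bigcup_{j\ge k}T_j,\\
W_k=\{\delta_{D_k}>4s_k\}\setminus E_k,\qquad V=\bigcup_{k\ge0}W_k .
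\end{gather*}
From \eqref{nest} we get
\begin{equation}\label{deep}
\delta_{D_{k+1}}\ge s_k\quad\text{on }W_k .
\end{equation}
So the sets $W_k$ increase, and $V$ lies in every $D_k$. Also $V\subset\{\varphi>0\}\subset U$.

\begin{lemma}\label{open}
The set $V$ contains $0$. For each $x\in V$ there is a ball $B$ about $x$ with $B\cap\{\varphi\ge\varphi(x)/2\}\subset V$. In particular $V$ is pluri-finely open.
\end{lemma}

\begin{proof}
If $y\in T_j$, choose $x'\in S_j$ with $|x'-y|\le5s_j\le r_j$. By \eqref{conv} and the definition of $S_j$,
\begin{equation}\label{low}
\varphi(y)\le M(x',r_j)\le A\,\nu(x',r_{j+1})+2L\,\nu(x',r_j).
\end{equation}
By \eqref{small} it follows that $\varphi\le2(A+2L)/\log(1/r_j)$ on $T_j$. This bound is less than $\varphi(0)$, so $0\in W_0$. It also tends to $0$. Hence, if $x\in W_k$, the set $\{\varphi\ge\varphi(x)/2\}$ meets only finitely many $T_j$ with $j\ge k$. These sets are closed and do not contain $x$, so a small ball $B\subset\{\delta_{D_k}>4s_k\}$ about $x$ misses them.
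\end{proof}

\subsection{Short paths in the neighbourhood}

We must show that the detours at infinitely many scales do not accumulate. The reason is that the whole of $E_k$ is sparse at the scale $h_k$. From now on $c$ denotes constants depending only on $n$.

\begin{lemma}\label{sparse}
For $p\in D_k$ we have $\mathcal H_\infty(E_k\cap B(p,2h_k))\le c\,h_k^{N-1}/\log\Lambda$.
\end{lemma}

\begin{proof}
Write $h=h_k$ and let $y\in E_k\cap B(p,2h)$. If $y\in T_j$ for some $j\ge k$, choose $x\in S_j$ with $|x-y|\le5s_j$. Otherwise put $x=y$. In both cases $x\in D_k$ and $|x-p|\le3h$. Write $\nu=\nu(x,r_k)$. We claim that
\begin{equation}\label{drop}
\varphi(y)\le M(x,16h)-\tfrac12\nu\log\Lambda .
\end{equation}
Suppose $y\in T_j$ and $\nu(x,r_{j+1})\ge\nu/2$. Then $\nu(x,5s_k)\ge\nu/2$ and $\varphi(y)\le M(x,5s_k)$, so \eqref{drop} follows from \eqref{conv}. In the remaining cases,
\[
\varphi(y)\le(A/2+2L)\nu\le(A-2L)\nu ,
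\]
either by \eqref{low} or because $\varphi(y)\le0$. On the other hand $M(x,16h)\ge(A-L)\nu$, by \eqref{conv} and \eqref{inv}. Since $L\ge\log\Lambda$, we again get \eqref{drop}.

Put $\omega=M(p,12h)-M(p,4h)>0$. From
$B(x,h)\subset B(p,4h)\subset B(p,12h)\subset B(x,16h)$ and \eqref{conv} we obtain
\[
\omega\le\nu\log16,\qquad M(x,16h)\le M(p,12h)+\nu\log16 .
\]
With \eqref{drop} and $\Lambda\ge e^{12}$ this gives
\[
\frac{\varphi(y)-M(p,12h)}{\omega}\le1-\frac{\log\Lambda}{2\log16}\le-\frac{\log\Lambda}{12}.
\]
Now apply Lemma \ref{cartan} to $u(z)=(\varphi(p+hz)-M(p,12h))/\omega$.
\end{proof}

Fix a set $P$ with $\mathcal H^{N-1}(P)=0$. A \emph{$k$-cube} is a closed cube of diameter $\eps h_k$ with sides parallel to the axes. Volume is denoted by $|\cdot|$.

\begin{lemma}\label{random}
If $\Lambda=\Lambda(n,\eps)$ is large enough, the following holds. Let $Q,Q'$ be $k$-cubes with centres $p,p'\in D_k$, where $|p-p'|\le h_k$.
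\begin{itemize}
\item[(a)] $|E_k\cap Q|\le|Q|/3$.
\item[(b)] The pairs $(v,v')\in Q\times Q'$ for which $[v,v']$ meets $E_k\cup P$ lie in a Borel set of measure at most $|Q||Q'|/8$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $h=h_k$. The segments in question lie in $B(p,2h)$ and have length at most $2h$. By Lemma \ref{sparse} we can cover $(E_k\cup P)\cap B(p,2h)$ by balls $B(z_i,b_i)$ with $\sum b_i^{N-1}\le ch^{N-1}/\log\Lambda$. For large $\Lambda$, all $b_i\le h$. Therefore $|E_k\cap Q|/|Q|\le c\eps^{-N}/\log\Lambda$.

Let $v,v'$ be independent and uniformly distributed in $Q,Q'$. For each $t\in[0,1]$ the point $(1-t)v+tv'$ has density at most $2^N/|Q|$. If $[v,v']$ meets $B(z_i,b_i)$, then this point lies in $B(z_i,2b_i)$ for a set of $t$ of length at least $b_i/(2h)$. By Fubini's theorem, the probability of meeting $B(z_i,b_i)$ is at most $c\,h\,b_i^{N-1}/|Q|$. The sum over $i$ is at most $c\eps^{-N}/\log\Lambda$. Choose $\Lambda$ so that both bounds are at most $1/8$.
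\end{proof}

Let $\pi_k$ be the retraction \eqref{retr} of $D_k$ onto $\{\delta_{D_k}\ge3h_k\}$. Since $\varrho\ge2R$, it is defined, and it multiplies lengths by at most $1+\eps$. For $z\in D_k$ let $Q_k(z)$ be the $k$-cube with centre $\pi_k(z)$. We say that $x\in V\setminus P$ \emph{reaches the fraction $\lambda$ of $Q$ within $t$} if the set $\{w\in Q:d_{V\setminus P}(x,w)\le t\}$ contains a measurable set of volume at least $\lambda|Q|$.

\begin{lemma}\label{chain}
Let $z,z'\in D_k$ with $d_{D_k}(z,z')<\infty$. If $x$ reaches half of $Q_k(z)$ within $t$, then $x$ reaches three quarters of $Q_k(z')$ within
$t+(1+\eps)^2d_{D_k}(z,z')+3h_k$.
\end{lemma}

\begin{proof}
Write $h=h_k$. Join $\pi_k(z)$ to $\pi_k(z')$ in $\{\delta_{D_k}\ge3h\}$ by a path of length $\ell\le(1+\eps)(d_{D_k}(z,z')+h)$. Divide it into $J$ arcs of length at most $h$, where $1\le J\le\ell/h+1$. Let $Q^0,\dots,Q^J$ be the $k$-cubes centred at the division points. A segment from $Q^i$ to $Q^{i+1}$ has length at most $(1+\eps)h$ and lies in $\{\delta_{D_k}>h\}$. If it misses $E_k\cup P$, it therefore lies in $W_k\setminus P$.

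By Lemma \ref{random}(b) and Markov's inequality, at least three quarters of the points $v'\in Q^{i+1}$ form an exceptional pair with less than half of the points $v\in Q^i$. Hence, if $x$ reaches half of $Q^i$ within $t'$, it reaches three quarters of $Q^{i+1}$ within $t'+(1+\eps)h$. Repeat this $J$ times, and note that $(1+\eps)^2+(1+\eps)<3$.
\end{proof}

\begin{lemma}\label{climb}
For every $k\ge0$, each $x\in V\setminus P$ reaches half of $Q_k(x)$ within $13h_k$.
\end{lemma}

\begin{proof}
First let $k$ be large. Then $x\in W_{k-1}$, so $\pi_k(x)=x$ by \eqref{deep}. The unit vectors $e$ such that $\varphi\ge\varphi(x)/2$ on $[x,x+be]$ form a closed set. As $b\downarrow0$ these sets increase to a set of full measure, by Lemma \ref{plane}(a) applied on each complex line through $x$. Moreover almost every ray from $x$ misses $P$, since radial projection from $x$ is locally Lipschitz away from $x$. By Lemma \ref{open}, the fraction of points $w\in Q_k(x)$ with $[x,w]\subset V\setminus P$ therefore tends to $1$. So the assertion holds for all large $k$.

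We now assume it for $k+1$ and prove it for $k$. Since $1/\sigma$ is an integer, $Q_k(x)$ is tiled by $(k+1)$-cubes. Those that miss $W_k$ lie in $E_k$. By Lemma \ref{random}(a), the others fill at least two thirds of $Q_k(x)$.

Let $z$ be the centre of a tile that meets $W_k$. By \eqref{deep}, $\delta_{D_{k+1}}(z)\ge s_k-h_{k+1}\ge3h_{k+1}$, so this tile is $Q_{k+1}(z)$. Also $|x-z|<4h_k<Rs_k$, so $d_{D_{k+1}}(x,z)\le8h_k$ by \eqref{qc}. By Lemma \ref{chain}, $x$ reaches three quarters of the tile within
\[
13h_{k+1}+8(1+\eps)^2h_k+3h_{k+1}\le13h_k .
\]
Since $\frac23\cdot\frac34=\frac12$, the assertion holds for $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{open}, $V$ is a pluri-finely open neighbourhood of $0$ contained in $U$. It does not depend on $P$. Let $x,y\in V\setminus P$ be distinct, and let $k\ge0$ be the least integer with $Rs_k\le|x-y|$. Then $h_k\le\eps|x-y|/4$. Moreover $d_{D_k}(x,y)\le C_0|x-y|$, by \eqref{qc} if $k\ge1$ and by convexity if $k=0$.

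By Lemmas \ref{climb} and \ref{chain}, $x$ reaches three quarters of $Q_k(y)$ within $(1+\eps)^2C_0|x-y|+16h_k$. By Lemma \ref{climb}, $y$ reaches half of the same cube within $13h_k$. Some point is reached from both, and so
\[
d_{V\setminus P}(x,y)\le(1+\eps)^2C_0|x-y|+29h_k\le\bigl((1+\eps)^2C_0+8\eps\bigr)|x-y|\le C|x-y| .\qedhere
\]
\end{proof}

\section{Proofs of Corollary \ref{cor} and Theorem \ref{sharp}}

\begin{proof}[Proof of Corollary \ref{cor}]
Cover $U$ by sets $V\subset U$ as in Theorem \ref{main}, and let $x,y\in U\setminus P$. As $U$ is pluri-finely connected, there are members $V_1,\dots,V_J$ of the cover with $x\in V_1$, $y\in V_J$ and $V_i\cap V_{i+1}\ne\emptyset$. By Theorem \ref{base} and Lemma \ref{plane}(a), a nonempty pluri-finely open set contains a set of positive volume. So each $V_i\cap V_{i+1}$ has a point outside $P$. Each $V_i\setminus P$ is polygonally connected, so a polygonal path joins $x$ to $y$ in $U\setminus P$. It is pluri-finely connected by Lemma \ref{plane}(c).
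\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The function $u(\zeta)=\sum_{j\ge1}2^{-j}\log|\zeta-2^{-j}|$ is subharmonic on $\CC$ and finite at $0$. Put
\[
U=\{z\in B(0,1):u(z_1)>u(0)-1\}.
\]
Let $V\subset U$ be a $C$-quasiconvex pluri-fine neighbourhood of $0$, and let $K$ be its Euclidean closure. By the Arzel\`a--Ascoli theorem, any two points $x,y\in K$ are joined in $K$ by a curve of length at most $C|x-y|$.

By Theorem \ref{base} and Lemma \ref{plane}(b), $V$ contains a circle about $0$ in the $z_1$-axis. Fix $j$ such that $2^{-j}$ lies inside this circle. As $u$ is upper semicontinuous and $u(2^{-j})=-\infty$, the function $|z_1-2^{-j}|$ has a positive lower bound on $K$. Consider the closed rectifiable curves in $K$ whose first coordinate has nonzero winding number about $2^{-j}$. The circle is one of them. By compactness there is a shortest one, $\Gamma$, of length $\ell>0$. We parametrize it by arc length.

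The rest is Gromov's argument. Suppose a curve in $K$ of length less than $\ell/2$ joined $\Gamma(s)$ to $\Gamma(s+\ell/2)$. With one of the two halves of $\Gamma$ it would form a shorter loop of nonzero winding number. Hence
\[
g(s)=\Gamma(s+\ell/2)-\Gamma(s)
\]
satisfies $|g(s)|\ge\ell/(2C)$ for all $s$. On $[0,\ell/2]$ the curve $g$ has length at most $\ell$. It runs from $g(0)$ to $-g(0)$ outside the open ball of radius $\ell/(2C)$, so its length is at least $\pi\ell/(2C)$. Therefore $C\ge\pi/2$.
\end{proof}

\end{document}
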